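\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\br}{\langle}
\newcommand{\kt}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fq}{\mathfrak q}
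\newcommand{\fr}{\mathfrak r}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fH}{\mathfrak H}

\begin{document}

\title[Sharp concentration and smooth convergence]{Sharp Concentration and Smooth Convergence for Generalized Seiberg-Witten Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article studies when the weak convergence of renormalized solutions of a generalized Seiberg-Witten equation can be improved to smooth convergence. For every quaternionic representation of a compact group, in dimensions three and four, the improvement holds where the limit lies in the principal stratum of the zero set of the moment map, up to the usual non-compactness of anti-self-dual connections for the stabilizer. In dimension four it fails at every other point of the zero set. This removes the extra hypothesis from Parker's convergence theorem, and extends that theorem to any number of spinors and to the $\mathrm{ADHM}_{1,2}$ equations.

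For two spinors and for all adjoint representations, the massive components of the spinor are shown to decay at the rate given by an Agmon distance. The rate is optimal, and no assumption on the connections is needed, so the result covers the Vafa-Witten equations. The linear theory of concentrating Dirac operators is also extended to non-parallel degeneracies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D:\Gamma(E^+)\to\Gamma(E^-)$ be a Dirac operator with symbol $\sigma$ on a Riemannian manifold $(Y,g)$, and let $\cA:E^+\to E^-$ be a real bundle map. The family $D_\e=D+\e^{-1}\cA$ is a {\bf concentrating Dirac operator} if
\begin{equation}\label{conc}
\cA^\star\sigma(\xi)=\sigma(\xi)^\star\cA\qquad\text{for all }\xi\in T^\star Y.
\end{equation}
The basic example is Witten's deformation of the de Rham complex \cite{W}. The general condition was studied by Prokhorenkov--Richardson \cite{PR} and Maridakis \cite{Ma}.

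Such operators arise by linearizing the {\bf generalized Seiberg-Witten equations} at a large spinor. These equations are associated to a quaternionic representation $V$ of a compact group $G$, with moment map $\mu$, on a manifold $X$ of dimension $n=3$ or $4$. After the spinor is renormalized they read
\begin{equation}\label{SW}
\slashed D_A\Phi=0,\qquad \e^2F_A^+=\mu(\Phi),
\end{equation}
with $\star F_A$ in place of $F_A^+$ if $n=3$. For several representations, the compactness theorems of Taubes \cite{T1,T2,T3,T4}, Haydys--Walpuski \cite{HW} and Walpuski--Zhang \cite{WZ} produce limits of solutions as $\e\to0$, away from a singular set $\cZ$ and in topologies of low regularity. More recently, Liu \cite{Liu} obtained weak convergence for arbitrary $V$ in dimension three, on the region where the spinors stay away from points with infinite stabilizer.

Parker \cite{P} proved that solutions of $D_\e\fq=0$ decay exponentially in the directions orthogonal to $\ker\cA$, provided this kernel is parallel. He used this to obtain $C^\infty_{loc}$ convergence for the two-spinor equations and for flat $\mathrm{SL}(2,\C)$ connections. For the $\mathrm{SL}(2,\C)$ anti-self-dual equations, his theorem assumes that $A_i$ converges in $L^{1,p}_{loc}$ and $\Phi_i$ in $L^{2,p}_{loc}$ for some $p>2$, which is more than \cite{T2} provides. The remarks in \cite[Section 1.1]{P} leave open whether this gap can be closed. They also list the situations that the method does not reach: non-parallel kernels, $r>2$ spinors, the $\mathrm{ADHM}_{1,2}$ equations, and Vafa-Witten sequences with divergent connections.

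This article treats all of these situations. Section \ref{s2} contains the linear theory, and Section \ref{s3} sets up the equations. Section \ref{s4} rewrites them in a gauge determined by the spinor and proves exponential decay. Section \ref{s5} proves smooth convergence, and Section \ref{s6} proves a converse.

\subsection{Main Results}

For a positive continuous function $\Lambda$ on an open set $\Omega$, define the {\bf Agmon distance}
\[
d_\Lambda(x)=\sup\{\ph(x)\ :\ \ph\text{ is Lipschitz with compact support in }\Omega,\ |d\ph|\le\Lambda\}.
\]
If $\Omega$ is the complement of $\cZ$ in a closed manifold and $\Lambda$ is bounded, this is the infimum of $\int\Lambda\,ds$ over paths from $x$ to $\cZ$.

Suppose that $\cA$ is smooth and of constant positive rank on $\Omega\subseteq Y$. Set $\fN=\ker\cA$, $\fH=\fN^\perp$ and $\fH^-=\operatorname{im}\cA$, and let $\Lambda$ be the smallest non-zero singular value of $\cA$. By Lemma \ref{block}, $\cS=\pi_{\fH^-}D\pi_\fN$ is a bundle map. It vanishes if $\fN$ is parallel.

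\begin{thm}\label{thmA}
Let $D_\e$ be a concentrating Dirac operator, with $\Omega$ as above.
\begin{enumerate}
\item[(i)] Let $K\Subset K'\Subset\Omega$ and $k\ge0$. For small $\e$, every solution of $D_\e\fq=0$ satisfies
\[
\|\fq\|_{C^k(K)}+\e^{-2}\|\pi_\fH\fq+\e\cA^{-1}\cS\fq\|_{C^k(K)}\le C\|\fq\|_{L^2(K')}.
\]
\item[(ii)] Suppose $\cS=0$. Given $x\in\Omega$ and $d<d_\Lambda(x)$, there are a neighborhood $U$ of $x$ and a set $K'\Subset\Omega$ such that, for small $\e$, every solution satisfies
\[
\|\pi_\fH\fq\|_{C^0(U)}\le \exp(-d/\e)\,\|\fq\|_{L^2(K')}.
\]
The same holds for solutions of $D_\e\fq+Q_1\pi_\fH\fq=f$, where $\pi_{\fH^-}f=0$ and $Q_1$ is any bundle map, possibly depending on $\fq$, with $\e\|Q_1\|_{C^0(K')}\to0$.
\item[(iii)] If $\cS(x)\ne0$, there are solutions $\fq_\e$ of unit $L^2$-norm on a fixed ball around $x$ with $|\pi_\fH\fq_\e(x)|\ge c\e$.
\end{enumerate}
\end{thm}

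Thus exponential decay of all local solutions is equivalent to $\cS=0$. The rate in (ii) is attained by the solution $\exp(-|x|^2/2\e)$ of Witten's operator on $\R^n$. The last assertion of (ii) removes the derivative bound and the commutation relation imposed on $Q_1$ in \cite[Corollary 1.2]{P}.

Turn now to \eqref{SW}. Write $[\Phi]$ for the fiberwise $G$-orbit of a spinor, which is a section of a bundle with fiber $V/G$.

\begin{defn}\label{weak}
A sequence $(\Phi_i,A_i,\e_i)$ of smooth solutions of \eqref{SW} with $\e_i\to0$ {\bf converges weakly} to a continuous section $[\Phi_0]$ with $\mu(\Phi_0)=0$ if $|\Phi_i|\to|\Phi_0|$ locally uniformly and $[\Phi_i]\to[\Phi_0]$ in $L^1_{loc}$.
\end{defn}

Nothing is required of the connections here, and $X$ need not be compact. For $v\in V$, let $\Gamma_v:\fg\to V$ be the map $\xi\mapsto\xi v$. When $\mu(v)=0$, let $H$ be the stabilizer of $v$, and decompose orthogonally
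\begin{equation}\label{decomp}
\fg=\fh\oplus\fm,\qquad V=V'\oplus W,\qquad V'=T\oplus N.
\end{equation}
Here $W=\HH\cdot\Gamma_v\fg$, and $T$ is the subspace of $V'$ fixed by $\fh$. Write $\mu=\mu_\fh+\mu_\fm$ accordingly.

\begin{defn}\label{principal}
The point $v\in\mu^{-1}(0)$ is {\bf principal} if $\mu_\fh$ has no zero in $N-\{0\}$. It is {\bf linear} if $\mu_\fm$ vanishes on $V'$, and $V'$ is preserved by the Lie algebra $\fk$ of the background connection (see Section \ref{data}).
\end{defn}

Points with finite stabilizer are principal. By the local normal form of \cite{May}, the principal points are those near which $\dim H$ is constant on $\mu^{-1}(0)$, so they form an open dense subset for every $V$. Only Definition \ref{principal} is used in the proofs.

\begin{thm}\label{thmB}
Let $G$ and $V$ be arbitrary.
\begin{enumerate}
\item[(i)] Suppose $(\Phi_i,A_i,\e_i)$ converges weakly to $[\Phi_0]$, and let $\Omega\subseteq X$ be the open set where $\Phi_0$ is principal. If $n=4$, assume that $F_{A_i}$ is bounded in $L^2_{loc}$ on the part of $\Omega$ where $\fh\ne0$. Then, after passing to a subsequence and applying gauge transformations,
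\[
\Phi_i\longrightarrow\Phi_0,\qquad A_i\longrightarrow A_0\qquad\text{in }C^\infty_{loc}(\Omega-\Theta).
\]
The set $\Theta$ is empty if $n=3$. If $n=4$, it is locally finite in $\Omega$ and contains only points where $\fh$ is non-abelian.
\item[(ii)] Suppose $v\in\mu^{-1}(0)$ is not principal. Then there are solutions on the flat unit $4$-ball with $\e_i\to0$ and $(\Phi_i,A_i)\to(v,0)$ in $C^1$, such that no subsequence converges smoothly near the origin in any gauge.
\end{enumerate}
\end{thm}

The curvature bound in (i) is needed because an $\fh$-valued anti-self-dual connection on $\R^4$ and the constant spinor $v$ solve \eqref{SW} for every $\e$. The same solutions show that $\Theta$ can be non-empty.

If $\Phi$ is close to the orbit $Gv$ on a ball, there is a {\bf slice gauge} in which $\Phi$ is close to $v$ and orthogonal to $\Gamma_v\fg$. In this gauge write $A=B+a$, where $B$ is $\fh$-valued and $a$ is $\fm$-valued. The components $(\pi_W\Phi,a)$ play the role of the $\fH$-components in \cite{P}.

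\begin{thm}\label{thmC}
Let $(\Phi_i,A_i,\e_i)$ be solutions with $\e_i\to0$ and $[\Phi_i]\to[\Phi_0]$ locally uniformly on an open set $\Omega$. Suppose that on $\Omega$ the limit $\Phi_0$ is linear and its orbit has constant positive dimension. Let $\Lambda$ be the smallest non-zero singular value of $\Gamma_{\Phi_0}$. Given $x\in\Omega$ and $d<d_\Lambda(x)$, the following hold on a neighborhood of $x$, in the slice gauge at $v=\Phi_0(x)$.
\begin{enumerate}
\item[(i)] For large $i$, one has $|\pi_W\Phi_i|\le\exp(-d/\e_i)$.
\item[(ii)] Suppose that $n=3$, or that $\fh$ is abelian and the $L^2$-norm of $F_{A_i}$ near $x$ is at most $\exp(o(1/\e_i))$. Then for each $k\ge0$ and large $i$,
\[
|\nabla_{B_i}^k\pi_W\Phi_i|+|\nabla_{B_i}^ka_i|\le\exp(-d/\e_i).
\]
\end{enumerate}
\end{thm}

Appendix \ref{app} shows that the rate $d_\Lambda$ is optimal. At principal points, the uniform convergence assumed here follows from weak convergence (Lemma \ref{uniform}). For the adjoint representation of any $G$, every zero of $\mu$ is linear, whether or not it is principal.

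\begin{cor}\label{cases}
For each of the following equations on a closed manifold, the convergence in the cited compactness theorem holds in $C^\infty_{loc}$ off the singular set, up to subsequences and gauge transformations, with no further hypothesis:
\begin{enumerate}
\item[(a)] the equations with $r\ge2$ spinors in dimensions three \cite{HW} and four \cite{T3};
\item[(b)] flat $\mathrm{SL}(2,\C)$ connections \cite{T1,WZ} and the $\mathrm{SL}(2,\C)$ anti-self-dual equations \cite{T2};
\item[(c)] the $\mathrm{ADHM}_{1,2}$ equations \cite{WZ}. Here the spinor in the fundamental representation converges smoothly without renormalization.
\end{enumerate}
For the Vafa-Witten sequences of \cite{T4} on a closed manifold, the following holds even when the connections diverge.
\begin{enumerate}
\item[(d)] Let $x\notin\cZ$ and $d<d_\Lambda(x)$. Near $x$ there are unit sections $\sigma_i$ of the adjoint bundle such that $\nabla_{A_i}\sigma_i$, $[\sigma_i,\Phi_i]$, $F^+_{A_i}$ and all their covariant derivatives are $O(\exp(-d/\e_i))$. The forms $\br\sigma_i,\Phi_i\kt$ converge smoothly to the limiting $\Z_2$-harmonic form.
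\end{enumerate}
\end{cor}

\begin{rem}
As in \cite{P}, the existence of a weak limit is an input. The converse in Theorem \ref{thmB}(ii) is local, and is proved for all $V$ only in dimension four. In dimension three, Appendix \ref{app} gives one non-principal point at which (i) fails. A related example on a closed manifold is due to Liu \cite{Liu}.
\end{rem}

\begin{rem}
The proofs use several existing ideas. The weighted estimate in Section \ref{s2} is Agmon's method \cite{Ag}, which Helffer--Sj\"ostrand \cite{HS} applied to Witten's operator. The decomposition \eqref{decomp} is used in this setting by Doan--Walpuski \cite{DW}. Taubes \cite{T4} showed for the Vafa-Witten equations that the Dirac equation controls the off-diagonal part of the connection, and obtained decay estimates without bounds on $F_A^-$. The weight in Lemma \ref{absorb} comes from the theory of harmonic maps \cite{JK,Ch}. On Riemann surfaces, exponential decoupling for Hitchin's equations is well established; see \cite{MSWW,Mo,Fr,SS}.
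\end{rem}

\section{Concentrating Dirac Operators}\label{s2}

This section proves Theorem \ref{thmA}. Set $\fN^-=\ker\cA^\star$. Throughout the article, $\|\cdot\|_k$ denotes the $L^{k,2}$-norm.

\begin{lm}\label{block}
As a map from sections of $\fN\oplus\fH$ to sections of $\fN^-\oplus\fH^-$,
\[
D_\e=\begin{pmatrix}D_\fN&\cS'\\ \cS&P_\e\end{pmatrix},\qquad P_\e=D_\fH+\e^{-1}\cA,
\]
where $D_\fN,D_\fH$ are of Dirac type and $\cS,\cS'$ are bundle maps. For sections $u$ of $\fH$ supported in a fixed compact subset of $\Omega$, and for small $\e$,
\begin{equation}\label{coercive}
\|P_\e u\|_0\ge(1-C\e)\e^{-1}\|\Lambda u\|_0,\qquad \|u\|_{k+1}+\e^{-1}\|u\|_k\le C_k\|P_\e u\|_k.
\end{equation}
The same estimates hold for $P_\e^\star$.
\end{lm}

\begin{proof}
By \eqref{conc}, $\sigma(\xi)\fN\subseteq\fN^-$, as observed in \cite{Ma}. These bundles have equal rank, and $\sigma(\xi)$ is an isometry for $|\xi|=1$. Thus the symbol is block diagonal, which gives the first assertion.

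Condition \eqref{conc} also cancels the first-order part of $D_\fH^\star\cA+\cA^\star D_\fH$. Hence
\[
\|P_\e u\|_0^2=\|D_\fH u\|_0^2+\e^{-2}\|\cA u\|_0^2+O(\e^{-1})\|u\|_0^2.
\]
With G\aa rding's inequality, this gives \eqref{coercive} for $k=0$. The commutator of $P_\e$ with $k$ derivatives is bounded by $C(\|u\|_k+\e^{-1}\|u\|_{k-1})$, so the general case follows by induction. Finally, multiplying \eqref{conc} by $\sigma(\xi)$ on the left and by $\sigma(\xi)^\star$ on the right gives the corresponding identity for the adjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Write $\fq=(q_0,q_1)\in\fN\oplus\fH$.

(i) The equations are $D_\fN q_0=-\cS'q_1$ and $P_\e q_1=-\cS q_0$. The commutator of $P_\e$ with a cutoff function is independent of $\e$. Therefore \eqref{coercive} and the elliptic estimate for $D_\fN$ give
\[
\|\fq\|_{k+1,K_1}+\e^{-1}\|q_1\|_{k,K_1}\le C\|\fq\|_{k,K_2}\qquad\text{for }K_1\Subset K_2.
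\]
By iteration, $\fq$ and $\e^{-1}q_1$ are bounded in every $C^k(K)$ by $C\|\fq\|_{L^2(K')}$. The claim follows from $q_1+\e\cA^{-1}\cS q_0=-\e\cA^{-1}D_\fH q_1$.

(ii) Now $P_\e q_1=-\pi_{\fH^-}Q_1q_1$. Choose $\theta<1$ and a compactly supported Lipschitz function $\ph$ with $|d\ph|\le\theta\Lambda$ and $\ph(x)>d$. Let $\chi$ be a cutoff equal to $1$ on a neighborhood of $\{x\}\cup\operatorname{supp}\ph$, and put $K'=\operatorname{supp}\chi$. The section $u=\chi\exp(\ph/\e)q_1$ satisfies
\[
P_\e u=\e^{-1}\sigma(d\ph)u-\pi_{\fH^-}Q_1u+\sigma(d\chi)q_1.
\]
By \eqref{coercive}, $(1-\theta-o(1))\|\Lambda u\|_0\le C\e\|q_1\|_{L^2(K')}$. Moreover $|D_\fH q_1|\le C\e^{-1}|q_1|$. Interior $L^p$ estimates on balls of radius $\e$ thus give $|q_1(x')|\le C\e^{-\dim Y/2}\|q_1\|_{L^2(B_\e(x'))}$. The powers of $\e$ are absorbed because $\ph(x)>d$.

(iii) Work on a small ball $B_r(x)$. Compactly supported sections obey $\|u\|_0\le Cr\|D_\fN^\star u\|_0$ and $\|u\|_0\le C\e\|P_\e^\star u\|_0$ respectively. By duality, $D_\fN$ and $P_\e$ have right inverses $\cG$ and $\cG_\e$ on $L^2(B_r)$, of norms $O(r)$ and $O(\e)$.

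Take a smooth section $\tilde q$ of $\fN$ with $\cS\tilde q(x)\ne0$, and put $q_*=\tilde q-\cG D_\fN\tilde q$. Then $D_\fN q_*=0$, and interior estimates give $q_*(x)=\tilde q(x)+O(r)$. Fix $r$ so that $\cS q_*(x)\ne0$. For small $\e$, a Neumann series solves
\[
q_0=q_*+\cG\cS'\cG_\e\cS q_0,\qquad q_1=-\cG_\e\cS q_0.
\]
These are solutions of $D_\e\fq=0$, and they converge to $q_*$ in $L^2$. By (i), $\e^{-1}q_1(x)\to-\cA^{-1}\cS q_*(x)\neq0$.
\end{proof}

\section{Generalized Seiberg-Witten Equations}\label{s3}

\subsection{Seiberg-Witten Data}\label{data}

The data are as in \cite[Section 1.1]{WZ} and its four-dimensional analogue. The group $G$ is a closed connected normal subgroup of a compact group $\widehat G$, whose Lie algebra has a fixed invariant inner product. The group $\widehat G$ acts orthogonally on $V$, commuting with orthogonal complex structures $I_1,I_2,I_3=I_1I_2$. The manifold carries a $\mathrm{spin}^{\widehat G}$ structure and a fixed connection on its flavor bundle. The Lie algebra $\fk=\mathfrak{sp}(1)\oplus\fg^\perp$ acts on $V$ and commutes with $G$. For $\zeta\in\R^3\otimes\fg$, put
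\[
\gamma(\zeta)=\sum_\alpha I_\alpha\zeta_\alpha,\qquad \br\mu(\Phi,\Psi),\zeta\kt=\tfrac12\br\gamma(\zeta)\Phi,\Psi\kt,\qquad\mu(\Phi)=\mu(\Phi,\Phi).
\]

Let $n=4$. On a ball, choose an oriented orthonormal frame $e_0,\dots,e_3$ and trivialize the bundles. Then $\Phi$ is $V$-valued and $\nabla_A=d+b+A$, where $A$ is $\fg$-valued and $b$ is a fixed $\fk$-valued 1-form. Let $\omega_1=e^{01}+e^{23}$, $\omega_2=e^{02}+e^{31}$ and $\omega_3=e^{03}+e^{12}$. The conventions in \eqref{SW} are
\[
\slashed D_A=\sum_jc_j\nabla_{A,j},\qquad c_0=-1,\quad c_\alpha=I_\alpha,\qquad F^+_\alpha=\sum_{j<k}\omega_{\alpha,jk}F_{jk}.
\]
In particular,
\begin{equation}\label{cliff}
c_j^\star c_k=\delta_{jk}-\sum_\alpha\omega_{\alpha,jk}I_\alpha.
\end{equation}

A solution on a 3-manifold pulls back to a solution on $\R\times X$ with $|F_A|\le C|F_A^+|$. All estimates are therefore carried out in dimension four, and ``$n=3$'' will only be used through this inequality. The metric and the flavor connection may depend on $i$, provided they converge smoothly. Constants are independent of $i$ and $\e$, and $|\Phi|$ is always uniformly bounded. The sign of the Laplacian is $\Delta=-d^\star d$, and likewise $\Delta_A=-\nabla_A^\star\nabla_A$.

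\begin{lm}\label{bochner}
For a solution of \eqref{SW}, write $F=F_A$, $u=|\Phi|^2$ and $\fe=1+|\nabla_A\Phi|^2$. Then
\begin{equation}\label{weitz}
\Delta_A\Phi=\gamma(F^+)\Phi+\mathcal R\Phi,\qquad\text{where }\mathcal R=\textstyle\sum_\alpha I_\alpha(F_b)^+_\alpha,
\end{equation}
and
\begin{align}
\tfrac12\Delta u&\ge\fe+2\e^{-2}|\mu(\Phi)|^2-C_0,\label{Bu}\\
\tfrac12\Delta\fe&\ge|\nabla_A^2\Phi|^2-C(1+|F^+|)\fe+2\textstyle\sum\br F_{jk}\nabla_{A,j}\Phi,\nabla_{A,k}\Phi\kt,\label{Be}\\
\tfrac12\Delta|F|^2&\ge|\nabla_AF|^2-C\big|\textstyle\sum\br F_{kl},[F_{jk},F_{jl}]\kt\big|-C|F|^2-C\e^{-2}\fe|F|.\label{BF}
\end{align}
\end{lm}

\begin{proof}
Expanding $\slashed D_A^\star\slashed D_A\Phi=0$ with \eqref{cliff} gives \eqref{weitz}. Pairing with $\Phi$ gives \eqref{Bu}.

Abbreviate $\nabla_{A,j}$ to $\nabla_j$. By \eqref{cliff}, the Dirac equation implies $\sum_{j,\alpha}\omega_{\alpha,jk}I_\alpha\nabla_j\Phi=-\nabla_k\Phi$. The Bianchi identity and the curvature equation then give
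\begin{equation}\label{YM}
\sum_j\nabla_jF_{jk}=2\e^{-2}\sum_{j,\alpha}\omega_{\alpha,jk}\,\mu_\alpha(\Phi,\nabla_j\Phi)=\e^{-2}\Gamma_\Phi^\star\nabla_k\Phi.
\end{equation}
Differentiating \eqref{weitz} and commuting derivatives yields
\[
\Delta_A\nabla_k\Phi=\gamma(\nabla_kF^+)\Phi+\e^{-2}\Gamma_\Phi\Gamma_\Phi^\star\nabla_k\Phi+\gamma(F^+)\nabla_k\Phi+2\sum_jF_{jk}\nabla_j\Phi+O(\fe^{1/2}).
\]
The first two terms pair with $\nabla_k\Phi$ to give $\e^2|\nabla_kF^+|^2+\e^{-2}|\Gamma_\Phi^\star\nabla_k\Phi|^2\ge0$. This proves \eqref{Be}. Similarly, the Bianchi identity and \eqref{YM} give
\[
\Delta_AF_{kl}=\e^{-2}\Gamma_\Phi^\star\Gamma_\Phi F_{kl}+2\sum_j[F_{jk},F_{jl}]+O(|F|+\e^{-2}\fe),
\]
which implies \eqref{BF}.
\end{proof}

For $\xi,\eta\in\fg$ one has $\br I_\alpha\xi v,\eta v\kt=\br\mu_\alpha(v),[\xi,\eta]\kt$. If $\mu(v)=0$, it follows that
\begin{equation}\label{orth}
W=\Gamma_v\fm\oplus\bigoplus_\alpha I_\alpha\Gamma_v\fm\ \text{ orthogonally},\qquad 2\mu(v,\gamma(\zeta)v)=\Gamma_v^\star\Gamma_v\zeta,\qquad\mu(v,V')=0.
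\end{equation}
The spaces $W,T,N$ are quaternionic and $H$-invariant, and $v\in T$.

\subsection{Examples and Compactness}

\begin{eg}\label{eg1}
For the equations with $r\geq 2$ spinors, $G=U(1)$, $V=\HH\otimes_\C\C^r$ and $\fk=\mathfrak{sp}(1)\oplus\mathfrak{su}(r)$. Every non-zero $v\in\mu^{-1}(0)$ has trivial stabilizer, hence is principal. For $r=2$, identify $V$ with the complex $2\times2$ matrices, on which $\fk$ acts from the left and right. The zeros of $\mu$ are the multiples of unitary matrices, and $V'=\HH v=e^{i\theta}\R\cdot SU(2)$ for some $\theta$. Thus the non-zero zeros are also linear.
\end{eg}

\begin{eg}\label{eg2}
Flat complex connections, the complex anti-self-dual equations and the Vafa-Witten equations have $V=\fg\otimes\HH$, with $\fk$ acting on $\HH$. The zeros of $\mu$ are the commuting quadruples. Here $\fh$ is the centralizer of the quadruple, $W=\fm\otimes\HH$ and $V'=\fh\otimes\HH$. Hence every zero is linear, and it is principal exactly when $\fh$ is abelian. For $\fg=\mathfrak{su}(2)$ this means $v\neq0$.
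\end{eg}

\begin{eg}\label{eg3}
For the $\mathrm{ADHM}_{1,2}$ equations, $G=U(2)$ and $V=(\HH\otimes_\C\C^2)\oplus(\mathfrak{su}(2)\otimes\HH)$. The zeros of $\mu$ are the commuting quadruples in the second summand \cite[Theorem D.2]{DW}. For $v\ne0$, the algebra $\fh$ is a Cartan subalgebra and $N=\HH\otimes_\C\C^2$. On $N$, the map $\mu_\fh$ consists of two independent copies of the classical Seiberg-Witten moment map. Hence $v$ is principal.
\end{eg}

The following is the part of the known compactness theorems that will be needed. It is used only for Corollary \ref{cases}.

\begin{thm}[\cite{HW,T1,T2,T3,T4,WZ}]\label{known}
Consider one of the equations in Corollary \ref{cases} on a fixed bundle over a closed manifold. For any sequence of solutions with $\|\Phi_i\|_{L^2}=1$ and $\e_i\to0$, there are a subsequence and a closed nowhere dense set $\cZ$ such that the subsequence converges weakly on $X-\cZ$ to a nowhere vanishing limit. In cases (a)--(c), the curvatures are bounded in $L^2_{loc}(X-\cZ)$.
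\end{thm}

For the anti-self-dual equations, $\cZ$ includes the finite set of \cite[Theorem 1.1]{T2}, as it does in \cite{P}.

\section{Concentration Properties of Generalized Seiberg-Witten Equations}\label{s4}

\subsection{The Slice Gauge}

Fix $v\in\mu^{-1}(0)$ and let $\Sigma=(\Gamma_v\fg)^\perp$. Below, $y$ denotes a point of $\Sigma$ with $|y-v|\le\delta$, where $\delta$ is small. The implied constants in this subsection are independent of $\delta$. Let $\varpi_y:V\to\Sigma$ be the projection along $\Gamma_y\fm$, and put $Z_y\zeta=\varpi_y\gamma(\zeta)y$ for $\zeta\in\R^3\otimes\fg$.

\begin{lm}\label{coords}
There are $H$-equivariant coordinates $z=(t,\psi,w)\in T\oplus N\oplus(\R^3\otimes\fm)$ on $\Sigma$, centered at $v$ and with $w=\mu_\fm(y)$, having the following properties. Write $\nu=(\psi,w)$ and $\vartheta=|w|+|\psi|^2$.
\begin{enumerate}
\item[(a)] For $\zeta\in\R^3\otimes\fm$, one has $d(t,\psi)(Z_y\zeta)=O(|w||\zeta|)$ and $dw(Z_y\zeta)=\Gamma_v^\star\Gamma_v\zeta+O(\delta|\zeta|)$.
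\item[(b)] The points with $\nu=0$ are fixed by $\fh$, and $\mu_\fh$ vanishes to second order along them.
\item[(c)] If $v$ is principal, then
\[
c\vartheta\le|\mu(y)|\le C\vartheta,\qquad\br\nu,d\nu(Z_y\mu(y))\kt\ge c\vartheta^2,\qquad|dt(Z_y\mu(y))|\le C\vartheta^2.
\]
\item[(d)] If $v$ is linear, then $\{w=0\}$ is an open subset of $V'$, and $dw(Z_y\mu(y))=\Gamma_v^\star\Gamma_vw+O(\delta|w|)$.
\end{enumerate}
\end{lm}

\begin{proof}
By \eqref{orth}, the set $\{\mu_\fm=0\}\subseteq\Sigma$ is near $v$ an equivariant graph $s\mapsto y(s)=v+s+O(|s|^2)$ over $V'$. The map $(s,\zeta)\mapsto y(s)+Z_{y(s)}\zeta$ is an equivariant local diffeomorphism from $V'\oplus(\R^3\otimes\fm)$ to $\Sigma$. Let $(t,\psi)=s$ be the first component of its inverse. By \eqref{orth}, $(t,\psi,w)$ is a coordinate system. By construction $ds(Z_y\zeta)=0$ when $w=0$, and (a) follows. Note also that $ds\circ\varpi_v$ is the orthogonal projection onto $V'$.

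Equivariance shows that points with $\nu=0$ are fixed by $\fh$. Let $y^\circ$ be the component of $y$ orthogonal to the $\fh$-fixed subspace of $V$. Then $y^\circ=\psi+O(|w|+\delta|\psi|)$ and $\mu_\fh(y)=\mu_\fh(y^\circ)$. This proves (b), and gives
\[
\mu_\fh(y)=\mu_\fh(\psi)+O(\delta\vartheta).
\]

If $v$ is principal, then $|\mu_\fh(\psi)|\ge c|\psi|^2$, and the first estimate in (c) follows. For the others, split $\mu(y)=w+\mu_\fh(y)$. By (a),
\[
\br\nu,d\nu(Z_yw)\kt\ge c|w|^2-C\delta\vartheta^2,\qquad dt(Z_yw)=O(|w|^2).
\]
Next, $\gamma(\mu_\fh(y))y=\gamma(\mu_\fh(y))y^\circ$ has size $O(\vartheta|\nu|)$. Since $d\psi\circ\varpi_y=\pi_N+O(\delta)$,
\[
\br\nu,d\nu(Z_y\mu_\fh(y))\kt=\br\psi,\gamma(\mu_\fh(y))\psi\kt+O(\delta\vartheta^2)=2|\mu_\fh(\psi)|^2+O(\delta\vartheta^2).
\]
Adding proves the second estimate. When $\nu=0$, the map $dt\circ\varpi_y$ is $\fh$-invariant, so it annihilates the orthogonal complement of the fixed subspace. Hence $dt(Z_y\mu_\fh(y))=O(\vartheta|\nu|^2)=O(\vartheta^2)$, which completes (c).

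If $v$ is linear, then $y(s)=v+s$. For $\zeta\in\R^3\otimes\fh$, the map $\gamma(\zeta)$ preserves $V'$, so $dw(Z_y\zeta)=O(|w||\zeta|)$. Since $\mu_\fh(y)=O(\delta)$, (d) follows from (a).
\end{proof}

By (c), the zeros of $\mu$ near a principal point are conjugate to points with $\nu=0$. These have stabilizer algebra $\fh$, and their $\fh$-modules $V'$ are isomorphic to the one at $v$. Thus the principal points are open in $\mu^{-1}(0)$.

Suppose now that a solution takes values within $\delta$ of $Gv$ on a ball. By the slice theorem, the frames in which $\Phi$ lies in $\Sigma$ near $v$ form an $H$-bundle. A section of this bundle is a slice gauge. In it write $\Phi=y$, $A=B+a$ and $\nabla=d+B$.

\begin{lm}\label{reduced}
In a slice gauge, $|\nabla z|^2+|a|^2\le C\fe$ and $|(F_A)_\fm|\le C(1+|\nabla_A^2\Phi|)$. Moreover,
\begin{equation}\label{red}
a=\mathfrak a(x,z,\nabla z),\qquad\Delta_Bz=\e^{-2}dz(Z_y\mu(y))+Q(x,z,\nabla z),\qquad F_B=(F_A)_\fh-\tfrac12[a\wedge a]_\fh.
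\end{equation}
The maps $\mathfrak a$ and $Q$ are smooth, $\fh$-equivariant and independent of $\e$. They are polynomials in $\nabla z$ of degree at most one and two respectively. The component $Q_\psi$ vanishes when $\nu=\nabla\nu=0$. If $v$ is linear, then $\mathfrak a$ and $Q_w$ vanish when $w=\nabla w=0$.
\end{lm}

\begin{proof}
The first bound follows by splitting $\nabla_A\Phi-by=\nabla y+ay$ according to $V=\Sigma\oplus\Gamma_y\fm$. The second follows in the same way from $[\nabla_{A,j},\nabla_{A,k}]\Phi=F_{jk}y+O(1)$, because $\fh y\subseteq\Sigma$.

The $W$-component of the Dirac equation is
\[
\pi_W\sum_jc_ja_jy=-\pi_W\sum_jc_j(\nabla_jy+b_jy).
\]
By \eqref{orth}, the left side is an isomorphism $\R^4\otimes\fm\to W$ applied to $a$. This defines $\mathfrak a$. Next,
\[
\Delta_A\Phi=\Delta_By-(d_B^\star a)y-(d^\star b)y+2\sum_j(a_j+b_j)\nabla_jy+\sum_j(a_j+b_j)^2y.
\]
The projection $\varpi_y$ fixes $\Delta_By$. It annihilates $(d_B^\star a)y$, which is the only term containing a derivative of $a$. Thus \eqref{weitz} and the chain rule give the second equation in \eqref{red}, with
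\[
Q=dz\,\varpi_y\Big(\mathcal Ry+(d^\star b)y-2\sum_j(a_j+b_j)\nabla_jy-\sum_j(a_j+b_j)^2y\Big)+\sum_jd^2z(\nabla_jy,\nabla_jy).
\]
The third equation is the $\fh$-component of the formula for $F_{B+a}$.

If $\nu=\nabla\nu=0$, then $Q$ is fixed by $\fh$, and so $Q_\psi=0$. If $v$ is linear and $w=\nabla w=0$, then $y$ and $\nabla_jy$ lie in $V'$. This subspace is preserved by $b$, $c_j$ and $\mathcal R$, and $w$ vanishes identically on it. The displayed formulas give $\mathfrak a=0$ and then $Q_w=0$.
\end{proof}

\subsection{Scalar Estimates}

The differential inequalities below have error terms proportional to $\fe$, for which no pointwise bound is available at the outset. The next lemma absorbs these terms using only the oscillation of $u=|\Phi|^2$.

\begin{lm}\label{absorb}
Let $0<\eta\le\frac13$, $p=1+3\eta$, $L>0$ and $\tau=\eta/2L$. Suppose that the oscillation of $u$ on a ball is at most $\tau$, and put $\beta=\tau+\sup u-u\in[\tau,2\tau]$. Suppose that a function $R\ge0$ satisfies
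\[
\Delta R\ge(P-L\fe)R-\eta|dR|^2/R
\]
where $R>0$, for some function $P$. Then $f=R^p\beta^{-\eta}$ satisfies $\Delta f\ge(pP-4C_0L)f$ there.
\end{lm}

\begin{proof}
Put $\xi=d\log R$ and $\xi'=d\log\beta$. Direct calculation and the hypothesis give
\[
\frac{\Delta f}f\ge p(P-L\fe)+\eta\frac{\Delta u}\beta+\eta\big(2p|\xi|^2-2p\br\xi,\xi'\kt+(1+\eta)|\xi'|^2\big).
\]
The quadratic form is non-negative since $p\le2$. By \eqref{Bu}, $\eta\Delta u/\beta\ge2L\fe-4C_0L$.
\end{proof}

\begin{lm}\label{barrier}
Let $f$ be continuous on a small closed ball $B_r(x)$, with $f\le M$ on the boundary for some $M\geq 0$. Suppose that $\Delta f\ge m^2f$ where $f>0$. For each small $s>0$ and all sufficiently large $m$, one has $f\le M\exp(-m(1-s)(r-2s))$ on $B_s(x)$.
\end{lm}

\begin{proof}
Let $\ph=(\operatorname{dist}(x,\cdot)^2+s^2)^{1/2}$ and $m'=(1-s)m$. The function $h=M\exp(m'(\ph-r))$ satisfies $\Delta h\le(m'^2+C_sm')h\le m^2h$, and $h\ge f$ on the boundary. By the maximum principle, $f\le h$.
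\end{proof}

We also recall two consequences of Uhlenbeck's gauge fixing theorem \cite{U}; see \cite[Section 2.3]{DK}. Here $\kappa>0$ is a small constant depending on the group.
\begin{enumerate}
\item[(U1)] Suppose that a connection on a ball has $F^+$ bounded pointwise and $\|F\|_{L^2}\le\kappa$. Then it has a Coulomb gauge in which it is bounded in $L^{1,p}$ on smaller balls, for every $p<\infty$. For an abelian group, any bound on $\|F\|_{L^2}$ suffices.
\item[(U2)] Suppose that a solution of \eqref{SW} has $\|F_A\|_{L^2(B_r)}\le\kappa$, where $r\le\e$. Then in some gauge $r^{k+1}|\del^kA|+r^k|\del^k\Phi|\le C_k$ on $B_{r/2}$ for all $k$.
\end{enumerate}
For (U1), the connection is small in $L^4$ in Uhlenbeck's gauge. The quadratic term can then be absorbed in the $L^p$ estimate for $d^\star\oplus d^+$ when $p<4$, and larger $p$ follow. For (U2), rescale to the unit ball. The curvature equation becomes $F^+=(r/\e)^2\mu(\Phi)$, so (U1) and ordinary elliptic bootstrapping apply.

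For a sequence of solutions and a point $x$, consider the following condition.
\begin{equation}\label{star}
\text{For each $\delta>0$ there is a ball around $x$ on which $\operatorname{dist}(\Phi_i,Gv)\le\delta$ for large $i$.}
\end{equation}
Under \eqref{star}, the oscillation hypothesis of Lemma \ref{absorb} holds on a small ball for any given $\eta$ and $L$. From now on the index $i$ is usually omitted.

\begin{lm}\label{crude}
Assume \eqref{star}, and let $U$ be a neighborhood of $x$. Suppose that $n=3$, or that $\|F_A\|_{L^2(U)}\le\kappa$, or that $\fh$ is abelian. Then $|F_A|\le C\e^{-2}(1+\|F_A\|_{L^2(U)})$ on a fixed smaller neighborhood.
\end{lm}

\begin{proof}
The first case follows from \eqref{SW}, and the second from (U2) with $r=\e$.

If $\fh$ is abelian, the 3-form $\br\cdot,[\cdot,\cdot]\kt$ vanishes whenever two arguments lie in $\fh$. The cubic term in \eqref{BF} is then at most $C|F||F_\fm|^2$. By Lemma \ref{reduced}, the function $h=(|F|^2+\e^{-4})^{1/2}$ satisfies
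\[
\Delta h\ge-C|\nabla_A^2\Phi|^2-C\e^{-2}(h+\fe).
\]
By \eqref{Be}, $\Delta\fe\ge2|\nabla_A^2\Phi|^2-Ch\fe$. For a large constant $C_1$, the function $R=h+C_1\fe$ therefore obeys $\Delta R\ge-C(\e^{-2}+\fe)R$.

Lemma \ref{absorb} with $\eta=\frac13$ gives a function $f$, comparable to $R^2$, with $\Delta f\ge-C\e^{-2}f$. Apply the local maximum principle \cite[Theorem 9.20]{GT}, with exponent $\frac12$, on a ball of radius $\e$. The result is
\[
R(x')\le C\e^{-4}\int_{B_\e(x')}(\e^{-2}+|F|+\fe).
\]
Integrating \eqref{Bu} against a cutoff gives $\int_{B_\e}\fe\le C\e^2$. Also $\int_{B_\e}|F|\le C\e^2\|F\|_{L^2(U)}$, and the lemma follows.
\end{proof}

\subsection{Exponential Decay}

\begin{proof}[Proof of Theorem \ref{thmC}]
{\it Step 1: An invariant quantity.} Let $k_0$ be the dimension of the orbit of $\Phi_0$. For $\Phi$ near this orbit, let $\fm(\Phi)$ be the span of the eigenvectors of $\Gamma_\Phi^\star\Gamma_\Phi$ for its $k_0$ largest eigenvalues. Let $\mu^\sharp(\Phi)$ be the projection of $\mu(\Phi)$ onto $\R^3\otimes\fm(\Phi)$. Its norm is independent of all trivializations.

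Consider the slice at $v=\Phi_0(x)$. For $y\in V'$, linearity gives $\Gamma_y\fh\subseteq V'$ and $\Gamma_y\fm\subseteq W$, so $\fm(y)=\fm$ when $y$ is near $v$. For general $y$ it follows that $\mu^\sharp(y)=w+O(\delta|w|)$. Hence $|\mu^\sharp(y)|$, $|w|$ and $|\pi_Wy|$ are comparable. Define a lower semicontinuous function $J:\Omega\to[0,\infty]$ by
\[
J(x)=\liminf_{i\to\infty,\ x'\to x}\big(-\e_i\log|\mu^\sharp(\Phi_i(x'))|\big).
\]
Assertion (i) is equivalent to $J\ge d_\Lambda$.

{\it Step 2: A local estimate.} Fix $x$ and $0<\lambda<\Lambda(x)$. By Lemma \ref{reduced}, $|Q_w|\le C(|w|\fe+|\nabla w|\fe^{1/2})$. Equation \eqref{red} and Lemma \ref{coords}(d) therefore give
\[
\tfrac12\Delta|w|^2\ge(1-\eta)|\nabla w|^2+\big(\e^{-2}(\Lambda(x)^2-C\delta)-C_\eta\fe\big)|w|^2.
\]
By Kato's inequality, Lemma \ref{absorb} applies to $R=|w|$ with $P=\e^{-2}(\Lambda(x)^2-C\delta)$. Choose $\eta$ and $\delta$ so that $\Lambda(x)^2-C\delta>p\lambda^2$. On a small ball, the function $f=|w|^p\beta^{-\eta}$ then satisfies $\Delta f\ge(p\lambda/\e)^2f$ for large $i$. Apply Lemma \ref{barrier}, let $i\to\infty$, and then let $s\to0$. This yields
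\begin{equation}\label{local}
J(x)\ge\min_{\del B_r(x)}J+\lambda r\qquad\text{for all sufficiently small }r.
\end{equation}

{\it Step 3: The global estimate.} Let $\ph$ have compact support in $\Omega$ and satisfy $|d\ph|\le\theta\Lambda$, where $\theta<1$. If $J-\ph$ were negative somewhere, it would attain a negative minimum at some point $x$. Apply \eqref{local} there with $\theta\Lambda(x)<\lambda<\Lambda(x)$. For small $r$ this gives a point of $\del B_r(x)$ where $J-\ph$ is strictly smaller, a contradiction. Thus $J\ge\ph$, and (i) follows.

{\it Step 4: Derivatives.} Under the hypotheses of (ii), Lemma \ref{crude} gives $|F_A|\le\exp(o(1/\e))$ near $x$. Hence (U2) applies on balls of a radius $r\le\e$ with $\log(1/r)=o(1/\e)$. On a ball of radius $cr$, the transformation from the gauge of (U2) to a slice gauge can be taken to be a smooth function of $\Phi$, using a local section of $G\to G/H$. The rescaled fields $y,B,a$ are then bounded in every $C^l$. Interpolation gives
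\[
|\nabla^kw|\le C_{k,l}\,r^{-k}\sup|w|^{1-k/l}\qquad\text{for }l>k.
\]
By Lemmas \ref{coords}(d) and \ref{reduced}, $\pi_Wy$ and $a$ are linear combinations of $w$ and $\nabla w$. Each derivative of the coefficients is bounded by a power of $r^{-1}$. Now apply (i) with an exponent between $d$ and $d_\Lambda(x)$, and take $l$ large.
\end{proof}

\section{Bootstrapping}\label{s5}

This section proves Theorem \ref{thmB}(i). Exponential decay cannot be used for this purpose, since $\mu(\Phi_i)=\e_i^2F^+_{A_i}$ has exact order $\e_i^2$ wherever $F^+_{A_i}$ has a non-zero limit. We show instead that $t$, $\psi/\e$ and $w/\e^2$ are bounded with all derivatives. Throughout, the sequence converges weakly and $v=\Phi_0(x)$ is principal.

\begin{lm}\label{uniform}
Condition \eqref{star} holds at $x$.
\end{lm}

\begin{proof}
Given $\delta$, choose a non-decreasing function $\chi$ with values in $[0,1]$, vanishing near $0$, such that $\chi(|z|^2)$ extends to a smooth $G$-invariant function $f$ on $V$ equal to $1$ outside the $\delta$-neighborhood of $Gv$. Equation \eqref{red} and Lemma \ref{coords}(c) give
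\[
\Delta f(\Phi)\ge-C(\fe+\e^{-2}|\mu(\Phi)|^2).
\]
This holds everywhere: the computation is local where $\Phi$ is near $Gv$, and $f$ is constant elsewhere. By \eqref{Bu}, the function $f(\Phi)+C(u-\inf_{B_r} u)+C'\operatorname{dist}(x,\cdot)^2$ is non-negative and subharmonic on $B_r=B_r(x)$ for small $r$. Hence
\[
\sup_{B_{r/2}}f(\Phi_i)\le C\Big(r^{-4}\int_{B_r}f(\Phi_i)+\operatorname{osc}_{B_r}|\Phi_i|^2+r^2\Big).
\]
Since $f(\Phi_0)=0$ near $x$, the right side is less than $1$ for small $r$ and large $i$.
\end{proof}

\begin{prop}\label{gradient}
Suppose that $|(F_A)_\fh|\le C\e^{-2}$ near $x$. Then $\fe\le C$ and $|\nu|\le C\e$ on a fixed smaller ball.
\end{prop}

\begin{proof}
The derivative $\nabla_A\Phi$ is an equivariant function of $(z,\nabla z)$, affine in $\nabla z$. It is therefore fixed by $\fh$ when $\nu=\nabla\nu=0$, and its component orthogonal to the fixed subspace is $O(|\nabla\nu|+|\nu|\fe^{1/2})$. Only this component is acted on by $(F_A)_\fh$. Using $|\nu|^2\le C|\mu|$, the contribution of $(F_A)_\fh$ to the last term of \eqref{Be} is bounded by $C\e^{-2}|\nabla\nu|^2+C|F^+|\fe$. By Lemma \ref{reduced}, the contribution of $(F_A)_\fm$ is bounded by $|\nabla_A^2\Phi|^2+C\fe^2$. Hence
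\begin{equation}\label{g1}
\Delta\fe\ge-C\e^{-2}|\nabla\nu|^2-C|F^+|\fe-C\fe^2.
\end{equation}

Lemma \ref{reduced} also gives $|Q_\psi|\le C(|\nu|\fe+|\nabla\nu|\fe^{1/2})$ and $|Q_w|\le C\fe$. By \eqref{red} and Lemma \ref{coords}(c),
\[
\Delta|\nu|^2\ge|\nabla\nu|^2+c\e^{-2}\vartheta^2-C\vartheta\fe.
\]
Since $\e^{-2}\vartheta$ is comparable to $|F^+|$, this implies
\begin{equation}\label{g2}
\Delta(\e^{-2}|\nu|^2)\ge\e^{-2}|\nabla\nu|^2+c|F^+|^2-C\fe^2.
\end{equation}

Put $R=\fe+C_1\e^{-2}|\nu|^2$ with $C_1$ large. Note that $R\le C(\fe+|F^+|)$. Combining \eqref{g1} and \eqref{g2} gives
\[
\Delta R\ge c|F^+|^2-C\fe^2\ge(c'R-C'\fe)R.
\]
After shrinking the ball, Lemma \ref{absorb} with $\eta=\frac13$ provides $f$, comparable to $R^2$, with $\Delta f\ge(c\sqrt f-C)f$. On $B_r(x)$, a large multiple of $(r^2-\operatorname{dist}(x,\cdot)^2)^{-4}$ satisfies the reverse inequality. By the maximum principle, $f\le C$ on $B_{r/2}(x)$.
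\end{proof}

\begin{prop}\label{higher}
Suppose that $n=3$, or that $\fh=0$, or that $\fh$ is abelian and $F_A$ is bounded in $L^2$ near $x$, or that the $L^2$-norm of $F_A$ near $x$ is sufficiently small. Then in a suitable slice gauge, the fields $t$, $\hat\psi=\psi/\e$, $\hat w=w/\e^2$ and $B$ are bounded in every $C^k$ on a fixed ball around $x$.
\end{prop}

\begin{proof}
The hypothesis of Proposition \ref{gradient} is vacuous if $\fh=0$, and otherwise follows from Lemmas \ref{uniform} and \ref{crude}. Thus $\nabla z$, $a$ and $\nu/\e$ are bounded. By Lemma \ref{coords}(b), so is $\e^{-2}\mu_\fh(y)$. Each estimate below is made on a slightly smaller ball than the previous one, with radii bounded away from zero.

{\it Step 1: Pointwise bounds.} Let $M(y)$ be the restriction of $dw\circ Z_y$ to $\R^3\otimes\fm$. By Lemma \ref{coords}(a), $\br M\zeta,\zeta\kt\ge c|\zeta|^2$. The equation for $w$ is $\Delta_Bw=\e^{-2}M(y)w+O(1)$, so
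\[
\Delta|w|^2\ge c\e^{-2}(|w|^2-C\e^4).
\]
Lemma \ref{barrier} gives $|w|\le C\e^2$. It follows that $F_A^+$, $F_B^+$ and $\Delta_Bw$ are bounded.

By \eqref{red}, $|F_B|\le|F_A|+C$. In each of the cases with $\fh\neq0$, (U1) therefore applies to $B$ on a small ball. An $H$-valued gauge transformation, which preserves the slice condition, arranges that $d^\star B=0$ and $|B|\le C$. The interior gradient estimate on balls of radius $\e$ then gives $|\del w|\le C\e$.

By Lemma \ref{coords}(a) and (b), $d\psi\circ Z_y$ vanishes on all of $\R^3\otimes\fg$ when $\nu=0$. Since $F_A^+$ is bounded, the equation for $\psi$ implies $|\Delta\hat\psi|\le C(1+|\del\hat\psi|)$. As $\hat\psi$ is bounded, interior estimates bound $\del\hat\psi$. We have now bounded in $L^\infty$ both
\[
\mathbf U=(t,\hat\psi,\del t,\del\hat\psi,B,\hat w,\e\del\hat w)\qquad\text{and}\qquad\mathbf U'=(t,\hat\psi,\del t,\del\hat\psi,B,\e\hat w,\e^2\del\hat w).
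\]

{\it Step 2: The rescaled system.} Let $M_0(t)$ be the value of $M$ at $\nu=0$. We claim that
\begin{equation}\label{system}
\Delta t=f_1(\mathbf U),\quad\Delta\hat\psi=f_2(\mathbf U),\quad(d^\star\oplus d^+)B=f_3(\mathbf U),\quad-\e^2\Delta\hat w+M_0(t)\hat w=f_4(\mathbf U'),
\end{equation}
where the $f_j$ depend smoothly on their arguments, on the base point, and on $\e$ up to $\e=0$.

Indeed, by Lemma \ref{coords}(b), $\e^{-2}\mu_\fh(y)$ is a quadratic form in $(\hat\psi,\e\hat w)$ with coefficients smooth in $z$. Hence $F_A^+=\hat w+\e^{-2}\mu_\fh(y)$ is a smooth function of $\mathbf U$. This gives the first and third equations. In the second, the division by $\e$ is harmless, because $d\psi\circ Z_y$ and $Q_\psi$ are linear combinations of $\nu$ and $\nabla\nu$ with smooth coefficients. The function $f_4$ collects the terms
\[
Q_w,\qquad dw(Z_y\e^{-2}\mu_\fh(y)),\qquad\e^2(\Delta_B-\Delta)\hat w,\qquad(M(y)-M_0(t))\hat w.
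\]
The last is bilinear in $\nu/\e$ and $\e\hat w$ with smooth coefficients. The third contains no derivative of $B$, since $d^\star B=0$. So all four depend only on $\mathbf U'$.

{\it Step 3: Induction.} We show that $\|\mathbf U\|_k+\e^2\|\hat w\|_{k+2}\le C_k$ for all $k$. Step 1 gives the case $k=0$. Assume the bound for $k$. Moser's composition estimate \cite[Chapter 13, \S3]{Tay} states that $\|f(\mathbf U)\|_k\le C(1+\|\mathbf U\|_k)$ for smooth $f$ and bounded $\mathbf U$. The first three equations of \eqref{system} thus bound $t,\hat\psi$ in $L^{k+2,2}$ and $B$ in $L^{k+1,2}$. Together with the inductive hypothesis, this bounds $\mathbf U'$, and hence $f_4(\mathbf U')$, in $L^{k+1,2}$.

Let $\phi=\chi\del^\alpha\hat w$, where $|\alpha|=k+1$ and $\chi$ is a cutoff. Moser's commutator estimate gives
\[
\|[\del^\alpha,M_0]\hat w\|_0\le C\big(\|\del M_0\|_{L^\infty}\|\hat w\|_k+\|M_0\|_{k+1}\|\hat w\|_{L^\infty}\big)\le C.
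\]
The commutator with $\e^2\Delta$ is bounded by $C\e^2\|\hat w\|_{k+2}$. Thus $-\e^2\Delta\phi+M_0\phi$ is bounded in $L^2$. Pairing with $\phi$ bounds $\|\phi\|_0+\e\|\phi\|_1$, and the equation then bounds $\e^2\|\phi\|_2$. This is the claim for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(i)]
If $n=4$, pass to a subsequence for which the measures $|F_{A_i}|^2dV$ converge weakly on the part of $\Omega$ where $\fh$ is non-abelian. Let $\Theta$ be the set of atoms of the limit that are too large for the last hypothesis of Proposition \ref{higher}. This set is locally finite. If $n=3$, let $\Theta$ be empty.

Proposition \ref{higher} applies at each point of $\Omega-\Theta$. Since $y$ and $a$ are smooth functions of $(x,z,\nabla z)$, all covariant derivatives of $\Phi_i$ and $F_{A_i}$ are locally bounded there. Uhlenbeck's theorem, the Arzel\`a--Ascoli theorem and the patching of local gauges \cite[Section 4.4]{DK} give a subsequence converging in $C^\infty_{loc}$ after gauge transformations.
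\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
By Examples \ref{eg1}--\ref{eg3}, every non-zero point of $\mu^{-1}(0)$ is principal with abelian $\fh$ in these cases. Thus Theorems \ref{known} and \ref{thmB}(i) give the convergence in (a)--(c). In (c), the component of $y$ in $\HH\otimes_\C\C^2$ vanishes when $\nu=0$, because this summand has no non-zero $\fh$-fixed vector. By Proposition \ref{higher}, $\e^{-1}$ times this component is bounded in every $C^k$.

For (d), integrating \eqref{Bu} gives $\|F^+_{A_i}\|_{L^2}\le C/\e_i$, and the Chern--Weil formula then gives $\|F_{A_i}\|_{L^2}\le C/\e_i$. By Lemma \ref{uniform} and Example \ref{eg2}, Theorem \ref{thmC}(ii) applies. Let $\sigma_i$ be a constant unit vector of $\fh$ in the slice gauge. Then $\nabla_A\sigma_i=[a,\sigma_i]$, while $[\sigma_i,\Phi]$ and $\mu(\Phi)$ each contain a factor of $\pi_W\Phi$. The derivatives of the other factors are $\exp(o(1/\e))$ by Step 4 of the proof of that theorem. This proves the decay. Finally, $\br\sigma_i,\Phi_i\kt$ converges uniformly and solves the background Dirac equation up to a term bilinear in $a$ and $\pi_W\Phi$. It therefore converges smoothly.
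\end{proof}

\section{Non-Principal Limits}\label{s6}

This section proves Theorem \ref{thmB}(ii). The idea is to add to $v$ a small $N$-valued spinor with an isolated zero, and then to excite a mode of the linearization that concentrates at this zero.

Work on flat $\R^4$ with $b=0$. For $\fq=(\ph,a)\in V\oplus(\R^4\otimes\fg)$ and $v_1\in V$, put
\begin{gather*}
D\fq=\Big(\sum c_j\del_j\ph,\ (da)^+,\ \sum\del_ja_j\Big),\qquad\cA_{v_1}\fq=\Big(\sum c_ja_jv_1,\ -2\mu(v_1,\ph),\ \Gamma_{v_1}^\star\ph\Big),\\
\mathcal Q(\fq)=\Big(\sum c_ja_j\ph,\ \tfrac12[a\wedge a]^+-\mu(\ph),\ 0\Big).
\end{gather*}
The operator $D$ is of Dirac type, and \eqref{cliff} shows that $\cA_{v_1}$ satisfies \eqref{conc}. For $(\Phi,A)=(v+\e\ph,a)$, the equations \eqref{SW} are the first two components of
\begin{equation}\label{flat}
D\fq+\e^{-1}\cA_v\fq+\mathcal Q(\fq)=0.
\end{equation}

Split the domain as $E'\oplus E''$, where $E'=V'\oplus(\R^4\otimes\fh)$ and $E''=W\oplus(\R^4\otimes\fm)$. Split the target in the same way, with projections $\pi',\pi''$. The operator $D$ respects the splitting. By \eqref{orth}, $\cA_v$ vanishes on $E'$ and is invertible on $E''$. On $E''$, the operator $P_\e=D+\e^{-1}\cA_v$ satisfies $P_\e^\star P_\e=-\Delta+\e^{-2}\cA_v^\star\cA_v$. The Fourier transform shows that it has an inverse of norm $O(\e)$ on $L^{4,2}(\R^4)$.

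Since $v$ is not principal, there is a non-zero $\psi_0\in N$ with $\mu_\fh(\psi_0)=0$. For non-zero numbers $l_0,\dots,l_3$ with sum zero, set
\[
\Psi_0(x)=\sum_jl_jx_jc_j^\star\psi_0.
\]
This is a harmonic spinor with values in $\HH\psi_0$, so $\mu_\fh(\Psi_0)=0$. Let $\cA'$ be the analogue of $\cA$ for the representation $V'$ of $\fh$, and put $\mathcal L=D+\cA'_{\Psi_0}$ on $E'$.

\begin{lm}\label{oscillator}
For one of the choices $l=(1,1,1,-3)$ and $l=(1,1,-1,-1)$, the following hold.
\begin{enumerate}
\item[(a)] The kernel of $\mathcal L$ contains a Schwartz section $\fq_*=(\ph_*,a_*)$ with $da_*\ne0$.
\item[(b)] There is an integer $p\ge1$ such that, for large $R$, $\mathcal L$ has a right inverse $\cG_R:L^{4,2}(B_R)\to L^{4,2}(B_R)$ of norm at most $R^p$.
\end{enumerate}
\end{lm}

\begin{proof}
Choose an orthonormal eigenbasis of $\Gamma_{\psi_0}^\star\Gamma_{\psi_0}$, formed using the action of $\fh$. Since $\psi_0$ is not fixed by $\fh$, some eigenvalue is positive. To each basis vector $\xi$ with eigenvalue $\lambda^2>0$, associate the 8-dimensional subspace $\HH\xi\psi_0\oplus(\R^4\otimes\xi)$ of $E'$, and the analogous subspace of the target. By \eqref{orth} applied to $\psi_0$, these blocks are mutually orthogonal and are respected by $\mathcal L$. On their orthogonal complement, $\mathcal L=D$.

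For $q\in\HH$, the map $\cA'_{q\psi_0}$ is $\lambda|q|$ times an isometry on a block. Therefore, on the 16-dimensional sum of a block and its target,
\[
\begin{pmatrix}0&\mathcal L^\star\\ \mathcal L&0\end{pmatrix}=\sum_j(\hat\sigma_j\del_j+\lambda l_jx_j\hat\theta_j),\qquad\hat\sigma_j^2=-1,\quad\hat\theta_j^2=1.
\]
The eight matrices $\hat\sigma_j,\hat\theta_j$ anticommute, by polarization and \eqref{conc}. They are the same for every block. The square of this operator is Witten's harmonic oscillator \cite{W},
\[
\sum_j(-\del_j^2+\lambda^2l_j^2x_j^2+\lambda l_j\tau_j),\qquad\tau_j=\hat\sigma_j\hat\theta_j.
\]

The $\tau_j$ are commuting involutions preserving the domain and the target. The matrix $\hat\sigma_j$ reverses the sign of $\tau_j$ alone, and exchanges the domain and the target. Hence the sixteen joint eigenspaces are lines, and changing one sign moves a line from one side to the other. The oscillator has discrete spectrum. Its kernel is $\exp(-\frac\lambda2\sum|l_j|x_j^2)$ times the line on which $\tau_j=-\operatorname{sign}l_j$ for all $j$.

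The two choices of $l$ differ in exactly one sign. Take the one for which this line lies in the domain. Then on each block $\mathcal L$ has a bounded right inverse on $L^2(\R^4)$, and a kernel element $\fq_*$ which is a Gaussian times a constant vector. If $a_*$ were zero, $\ph_*$ would be a non-zero harmonic spinor in $L^2(\R^4)$, which is impossible. So $a_*$ is a Gaussian times a non-zero constant 1-form, and (a) follows.

For (b), extend sections from $B_R$ to have support in $B_{2R}$. Use the right inverse just found on the blocks, and the fundamental solution of $D$ on their complement. This gives a right inverse of norm $O(R)$ into $L^2(B_{2R})$. The coefficients of $\mathcal L$ are $O(R)$ there, so interior estimates give the $L^{4,2}$ bound at the cost of a fixed power of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(ii)]
Put $\fq_0=(\Psi_0,0)$ and $s=R^{-p-3}$. On $B_R$, seek $\fq=\fq_0+\fr'+\fr''$, with $\fr'\in E'$ and $\fr''\in E''$, as a solution of
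\[
\fr'=s\fq_*-\cG_R\big(\pi'\mathcal Q(\fr')+\mathcal E\big),\qquad\fr''=-P_\e^{-1}\pi''\mathcal Q(\fq).
\]
Here $\mathcal E=\pi'(\mathcal Q(\fq)-\mathcal Q(\fq_0+\fr'))$, and sections are extended to $\R^4$ before $P_\e^{-1}$ is applied. We have $D\fq_0=0$ and $\pi'\mathcal Q(\fq_0)=0$. Moreover, the linearization of $\pi'\mathcal Q$ at $\fq_0$ on $E'$ agrees with $\cA'_{\Psi_0}$ in its first two components. A fixed point therefore solves the first two components of \eqref{flat}. It is smooth, since it solves an elliptic system.

The space $L^{4,2}(B_R)$ is an algebra and embeds in $C^1$, with constants independent of $R\geq1$. Consider the set
\[
\|\fr'-s\fq_*\|_4\le s/R,\qquad\|\fr''\|_4\le\e^{1/2},
\]
with the metric given by $\|\fr'\|_4+\e^{-1/2}\|\fr''\|_4$. On this set, the term $\cG_R\pi'\mathcal Q(\fr')$ has size $O(sR^{-3})$ and Lipschitz constant $O(R^{-3})$. Every term of $\mathcal E$ contains $\fr''$. Hence $\cG_R\mathcal E$ and $\e^{-1/2}P_\e^{-1}\pi''\mathcal Q(\fq)$ have size and Lipschitz constant at most $C_R\e^{1/2}$. Take $R$ large, and then $\e=\e(R)\le(s/R)^2$ sufficiently small. The contraction mapping theorem gives a solution $(\Phi,A)$ of \eqref{SW} with
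\begin{equation}\label{profile}
\|A\|_{C^1(B_R)}\le Cs,\qquad\|s^{-1}F_A-da_*\|_{C^0(B_R)}\to0\quad\text{as }R\to\infty.
\end{equation}

Rescale by setting $\Phi_R(x)=\Phi(Rx)$ and $A_R(x)=RA(Rx)$. This is a solution on the unit ball with parameter $\e/R$, and $(\Phi_R,A_R)\to(v,0)$ in $C^1$.

Suppose that some subsequence converged smoothly near the origin in some gauge. Then all covariant derivatives of $F_{A_R}$ would be bounded there. For $k=p+2$, this gives $|\nabla_A^k(s^{-1}F_A)|\le Cs^{-1}R^{-k-2}\to0$ on compact subsets of $\R^4$. Along any line, parallel transport tends to the identity on compact sets by \eqref{profile}. The limit $da_*$ is therefore a polynomial on every line. Since it decays, it vanishes, contradicting Lemma \ref{oscillator}(a).
\end{proof}

\appendix
\section{Sharpness of the Decay Rate}\label{app}

The rate in Theorem \ref{thmC} is attained by the fiducial solutions of \cite{MSWW}, in their two-spinor form \cite{P2}. Let $G=U(1)$ act on $V=\C^2\oplus\C^2$ with weights $1$ and $-1$, and give $i\in\fg$ unit length. On $\C\times\R$, consider $\R$-invariant spinors $((\alpha,0),(0,\beta))$. The Dirac equation says that $\alpha$ and $\beta$ are holomorphic sections of dual line bundles. Away from the zeros of $\alpha$, the curvature equation is
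\[
\Delta\log|\alpha|=\tfrac12\e^{-2}(|\alpha|^2-|\beta|^2).
\]
Let $r$ be the distance to the axis, and put
\[
|\alpha|^2=re^{-h(\rho)},\qquad|\beta|^2=re^{h(\rho)},\qquad\rho=\frac{2\sqrt2}{3\e}\,r^{3/2}.
\]
The equation becomes $h''+h'/\rho=\sinh h$. By \cite[Section 3]{MSWW}, it has a positive solution with $h\sim-\frac23\log\rho$ at $0$ which gives fields that are smooth across the axis. At infinity, $h$ is asymptotic to a positive multiple of the Bessel function $K_0(\rho)$.

As $\e\to0$, these solutions converge locally uniformly to a $\Z_2$-harmonic spinor with $\Lambda=|\Phi_0|=\sqrt{2r}$. On the complement of the axis, $d_\Lambda=\frac{2\sqrt2}3r^{3/2}=\e\rho$. Since $|\pi_W\Phi|$ is comparable to $|\mu(\Phi)|=r\sinh h$,
\[
\lim_{\e\to0}\e\log|\pi_W\Phi|=-d_\Lambda
\]
at every point off the axis.

The same solutions show that Theorem \ref{thmB}(i) can fail at a non-principal point when $n=3$. Take $G=U(1)\times U(1)$ acting on $V\oplus V$, and let $v_1\in V$ be a non-zero zero of $\mu$. If $\Phi^{(\e)}$ denotes the spinor above, then $(v_1,\e\Phi^{(\e)})$ solves \eqref{SW} with parameter $\e^2$, where the first connection is trivial. It converges locally uniformly to the non-zero constant $(v_1,0)$, while the curvature on the axis is of order $\e^{-4/3}$.

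\begin{thebibliography}{99}
\small
\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.
\bibitem{Ch} H. I. Choi, \emph{On the Liouville theorem for harmonic maps}, Proc. Amer. Math. Soc. 85 (1982).
\bibitem{DW} A. Doan and T. Walpuski, \emph{On counting associative submanifolds and Seiberg-Witten monopoles}, Pure Appl. Math. Q. 15 (2019).
\bibitem{DK} S. Donaldson and P. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.
\bibitem{Fr} L. Fredrickson, \emph{Exponential decay for the asymptotic geometry of the Hitchin metric}, arXiv:1810.01554.
\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem{HW} A. Haydys and T. Walpuski, \emph{A compactness theorem for the Seiberg-Witten equation with multiple spinors in dimension three}, arXiv:1406.5683.
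\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{Puits multiples en m\'ecanique semi-classique IV: \'etude du complexe de Witten}, Comm. Partial Differential Equations 10 (1985).
\bibitem{JK} W. J\"ager and H. Kaul, \emph{Uniqueness and stability of harmonic maps and their Jacobi fields}, Manuscripta Math. 28 (1979).
\bibitem{Liu} Z. Liu, \emph{On the degeneration of the Uhlenbeck regularity scale in generalized Seiberg-Witten theory and flat $\mathrm{Sp}(4,\R)$-connections}, arXiv:2612.35734.
\bibitem{Ma} M. Maridakis, \emph{Spinor pairs and the concentration principle for Dirac operators}, arXiv:1510.07004; \emph{A localization theorem for Dirac operators}, arXiv:2110.11654.
\bibitem{May} M. Mayrand, \emph{Stratification of singular hyperk\"ahler quotients}, arXiv:1807.05992.
\bibitem{MSWW} R. Mazzeo, J. Swoboda, H. Weiss and F. Witt, \emph{Ends of the moduli space of Higgs bundles}, Duke Math. J. 165 (2016).
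\bibitem{Mo} T. Mochizuki, \emph{Asymptotic behaviour of certain families of harmonic bundles on Riemann surfaces}, arXiv:1508.05997.
\bibitem{P} G. J. Parker, \emph{Concentrating Dirac operators and generalized Seiberg-Witten equations}, arXiv:2307.00694.
\bibitem{P2} G. J. Parker, \emph{Concentrating local solutions of the two-spinor Seiberg-Witten equations on 3-manifolds}, arXiv:2210.08148.
\bibitem{PR} I. Prokhorenkov and K. Richardson, \emph{Perturbations of Dirac operators}, arXiv:math/0307251.
\bibitem{SS} N. Sagman and P. Smillie, \emph{Local asymptotics for Hitchin's equations and high energy harmonic maps}, arXiv:2502.01395.
\bibitem{T1} C. H. Taubes, \emph{$\mathrm{PSL}(2;\C)$ connections on 3-manifolds with $L^2$ bounds on curvature}, Camb. J. Math. 1 (2013).
\bibitem{T2} C. H. Taubes, \emph{Compactness theorems for $\mathrm{SL}(2;\C)$ generalizations of the 4-dimensional anti-self dual equations}, arXiv:1307.6447.
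\bibitem{T3} C. H. Taubes, \emph{On the behavior of sequences of solutions to $U(1)$ Seiberg-Witten systems in dimension 4}, arXiv:1610.07163.
\bibitem{T4} C. H. Taubes, \emph{The behavior of sequences of solutions to the Vafa-Witten equations}, arXiv:1702.04610.
\bibitem{Tay} M. Taylor, \emph{Partial differential equations III}, Springer, 1996.
\bibitem{U} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982).
\bibitem{WZ} T. Walpuski and B. Zhang, \emph{On the compactness problem for a family of generalized Seiberg-Witten equations in dimension three}, arXiv:1904.03749.
\bibitem{W} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. 17 (1982).
\end{thebibliography}

\end{document}
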